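\documentclass[11pt]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amssymb}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\newtheorem{mainthm}{Theorem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{claim}{Claim}[thm]
\DeclareMathOperator{\cl}{cl}
\newcommand{\del}{\backslash}

\title[Excluded minors for bicircular matroids: a short proof]
{A Short Proof that Bicircular Matroids Have Finitely Many Excluded Minors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
DeVos, Funk, Goddyn, and Royle proved that the class of bicircular matroids has finitely many excluded minors.
We give a short, elementary proof.
Given an excluded minor $N$, we try to assemble a graph for $N$ from graphs for two of its contractions.
The failure of this attempt shows that contracting any circuit of size at least four breaks $N$ into components of rank at most three.
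We recover the bound of nine on the rank of $N$, and show that $N$ has at most $109$ elements.
The proof needs no classification of the graphs representing a bicircular matroid, no quasi-graphic matroids, and no individual excluded minor.
\end{abstract}

\maketitle

\section{Introduction}

Let $G$ be a finite graph, in which loops and parallel edges are allowed.
Call a set of edges independent if each of its members can be assigned one of its own ends, with no vertex used twice.
This defines the \emph{bicircular matroid} $B(G)$, introduced by Sim\~oes-Pereira~\cite{SP} and described in this transversal form by Matthews~\cite{Matthews}.
We also admit edges with no ends, which are the loops of $B(G)$.
With this convention the bicircular matroids form a minor-closed class.
An \emph{excluded minor} is a matroid outside the class whose proper minors all belong to it.
Our purpose is to give a short proof of the following theorem.

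\begin{mainthm}[DeVos, Funk, Goddyn, and Royle~\cite{DFGR}] \label{main}
Up to isomorphism, the class of bicircular matroids has finitely many excluded minors.
\end{mainthm}

As in~\cite{DFGR}, we first show that an excluded minor has rank at most nine (Theorem~\ref{rank}) and then bound its size (Theorem~\ref{size}).
We obtain at most $109$ elements, where the bound in~\cite{DFGR} is $121$.
The conjecture made there, that the twenty-seven known excluded minors are the only ones, is not addressed here.

Nearly all of the work in the original proof goes into the rank bound.
It rests on the theorems of Wagner~\cite{Wagner} and of Coullard, del Greco, and Wagner~\cite{CGW}, which determine when two graphs have the same bicircular matroid.
These theorems give rise to three types of representation, each of which must be followed through deletions and contractions.
The outcome is a bicircular ``twin'' that shares several contractions with the excluded minor.
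The theory of quasi-graphic matroids~\cite{BFS,GGW} is then used to locate one of six small excluded minors.
Funk, Mayhew, and Newman~\cite{FMN} have characterised bicircular matroids in monadic logic without using excluded minors, but we know of no other proof of Theorem~\ref{main}.

Our strategy is to use only features that all representations share.
A union of circuits $Z$ meets exactly $r(Z)$ vertices in every representation, and contracting $Z$ simply erases those vertices.
So we may try to build a graph for an excluded minor $N$ in two pieces.
The vertices of $Z$ are taken from a graph for $N/a$, for some $a\notin Z$, and the remaining vertices from a graph for $N/Z$.
This construction must fail, and its failure forces $N/C$ to have only very small components whenever $C$ is a circuit of size at least four.
On the other hand, if $N$ has rank ten or more, then a vertex ordering of a single graph exhibits a circuit that leaves a larger component.

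Several ingredients come from earlier work.
From~\cite{DFGR} we take the connectivity reduction (Lemma~\ref{conn}), the idea of comparing $N$ with a twin on a minimal set where the two disagree, and the idea of removing and restoring an element of a long line.
We prove everything that we need of these.
The facts about unions of circuits in Proposition~\ref{cyclic} are classical in transversal matroid theory; see~\cite{BKM,Brylawski}.
The principle that the parts of a presentation belonging to different cyclic flats can be chosen separately appears, in a much more general setting, in work of Fink and Olarte~\cite{FO}.
Beyond basic matroid theory~\cite{Oxley}, we quote only Tutte's Wheels-and-Whirls Theorem and the existence of $st$-orderings of 2-connected graphs.

Section~\ref{secrep} collects the facts we need about representations, and Section~\ref{secconn} deals with connectivity.
Section~\ref{sectwin} contains the main construction.
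The rank is bounded in Section~\ref{secrank} and the number of elements in Section~\ref{secsize}.

\section{Representations and cyclic sets} \label{secrep}

We write $X+e$ for $X\cup\{e\}$ and $X-e$ for $X-\{e\}$.
A graph $G$ \emph{represents} $M$ if $M=B(G)$.
Isolated vertices are discarded from representations.
An edge of a graph is a \emph{link} if it has two ends and a \emph{loop} if it has one.
A loop counts as a cycle, and a \emph{bridge} is a link that lies in no cycle.
The set of ends of the edges in $X$ is denoted by $V_G(X)$, or just $V(X)$.
We say that $X$ can be \emph{matched into} a vertex set $U$ if its edges can be assigned distinct ends in $U$.

We recall some elementary facts~\cite{Matthews}.
A \emph{bicycle} is a connected graph with one more edge than it has vertices and with no vertex of degree one.
The circuits of $B(G)$ are the edge sets of the bicycles in $G$, together with the single edges that have no ends.
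In particular, a circuit of size two is a pair of loops at one vertex, and every larger circuit contains a link.
We have $B(G)\del e=B(G\del e)$ for every edge $e$, and $B(G)/a=B(G/a)$ for every link $a$.

If $O$ and $O'$ are distinct cycles of a connected graph and $x$ is a vertex of $O'$, then some bicycle contains both $O$ and $x$.
Indeed, if the cycles share at most one vertex, join them by a shortest path.
Otherwise add to $O$ a suitable path of $O'$ between two vertices of $O$.

A set in a matroid $M$ is \emph{cyclic} if it is a union of circuits.
If $X$ is cyclic in $M$, then $X-Y$ is cyclic in $M/Y$ for every $Y$.
Given a cyclic set $Z$ of $B(G)$, let $G^Z$ be the graph obtained by deleting the edges in $Z$ and erasing the vertices in $V(Z)$, with each remaining edge keeping its other ends.
Thus a link with exactly one end in $V(Z)$ becomes a loop.

\begin{prop} \label{cyclic}
Let $Z$ be a cyclic set of $M=B(G)$.
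\begin{enumerate}[label={\upshape(\roman*)}]
\item $r(Z)=|V(Z)|$, and an edge is in $\cl(Z)$ if and only if all of its ends are in $V(Z)$.
\item $G^Z$ represents $M/Z$.
\item A set is independent in $M$ if and only if it is the disjoint union of a set that can be matched into $V(Z)$ and an independent set of $M/Z$.
\end{enumerate}
\end{prop}

\begin{proof}
Temporarily add a new loop at every vertex.
A circuit $C$ has $r(C)=|V(C)|$, so it spans the new loops at its vertices.
Hence $Z$ spans $|V(Z)|$ independent elements, and $r(Z)=|V(Z)|$.
Now let $I$ be a basis of $Z$.
Every assignment of distinct ends to $I$ uses exactly the vertices of $V(Z)$.
So for $X$ disjoint from $Z$, the set $I\cup X$ is independent if and only if $X$ can be matched into $V(G)-V(Z)$.
This proves (ii) and the rest of (i).
For (iii), divide the edges of an independent set according to whether their assigned ends lie in $V(Z)$.
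\end{proof}

We note some consequences of (i).
If $X$ and $Z$ are cyclic in $B(G)$ and the edge $a$ has no end in $V(Z)$, then
\begin{equation} \label{drop}
a\in\cl(X\cup Z) \quad\Longrightarrow\quad a\in\cl(X).
\end{equation}
Two cyclic sets $X$ and $Z$ are vertex-disjoint if and only if they are \emph{skew}, that is, $r(X\cup Z)=r(X)+r(Z)$.
If $M=B(G)$ has no coloops, then $G$ has $r(M)$ vertices, and the components of $G$ represent the components of $M$ of positive rank.

A matroid is \emph{cosimple} if each of its cocircuits has at least three elements.
This property is preserved by contraction.
If $B(G)$ is cosimple, then every vertex of $G$ is incident with at least three edges, since deleting those edges lowers the rank.

An edge may be a link in one representation and a loop in another.
The following condition rules this out.
Call a link $uv$ of a graph $F$ \emph{firm} if $B(F)$ has cyclic sets $X$ and $X'$ with $u\in V(X)-V(X')$ and $v\in V(X')-V(X)$.

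\begin{prop} \label{firm}
Let $Z$ be a cyclic set of $B(G)$, and let $a$ be a firm link in some representation of $B(G)/Z$.
Then in $G$ the edge $a$ has no end in $V_G(Z)$.
\end{prop}

\begin{proof}
In $B(G)/Z$, the element $a$ is spanned by the union of two cyclic sets but by neither set alone.
By Proposition~\ref{cyclic}(i), it has two ends in every representation of this matroid, and in particular in $G^Z$.
\end{proof}

\begin{prop} \label{bridge}
Let $M=B(F)$ be connected and cosimple, and let $a$ be a bridge of $F$.
Then $a$ is firm.
Moreover, every representation of $M/a$ has the form $F'/a$, where $F'$ represents $M$ and has $a$ as a bridge.
\end{prop}

\begin{proof}
Let $X_1$ and $X_2$ be the edge sets of the two sides of $a$ in $F$.
Each meets exactly one end of $a$.
Both are cyclic, because $M\del a=(M|X_1)\oplus(M|X_2)$ has no coloops.
So $a$ is firm.

From the graph $F/a$ we see that $(M/a)|X_i=M|X_i$ for $i=1,2$, and that $r(M/a)=r(X_1)+r(X_2)-1$.
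Hence in any representation $H$ of $M/a$, the sets $V_H(X_1)$ and $V_H(X_2)$ share exactly one vertex.
Form $F'$ by splitting this vertex in two, one copy for each $X_i$, and joining the copies by $a$.
Then $B(F')\del a=M\del a$ and $B(F')/a=M/a$.
As $a$ is a loop of neither matroid, $B(F')=M$.
\end{proof}

\section{Connectivity of an excluded minor} \label{secconn}

A matroid $M$ is \emph{vertically 3-connected} if its ground set has no partition into non-spanning sets $A$ and $B$ with $r(A)+r(B)\le r(M)+1$.
Equivalently, its simplification is 3-connected.
The next lemma, and the method of its proof, are from~\cite[Section~2]{DFGR}.

\begin{lem} \label{conn}
Every excluded minor $N$ is connected, cosimple, and vertically 3-connected.
\end{lem}

\begin{proof}
Direct sums of bicircular matroids are bicircular, as are all matroids on at most two elements.
So $N$ is connected and has at least three elements.
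If $\{e,f\}$ were a cocircuit, then subdividing $e$ in a representation of $N/f$ would give a representation of $N$.
So $N$ is cosimple.

Suppose the partition $(A,B)$ violates vertical 3-connectivity.
Then $N$ is the 2-sum of connected matroids $M_1$ and $M_2$, on $A+p$ and $B+p$, each of rank at least two.
Every element of $B$ lies with $p$ in a cocircuit of $M_2$.
If all these cocircuits had size two, then the elements of $B$ would be in series in $N$.
So $p$ lies in a cocircuit $D$ of $M_2$ with $|D|\ge3$.
The proper minor $N/(B-D)$ is $M_1$ with $p$ replaced by at least two parallel elements, and these are loops in any graph representing it.
Thus $M_1$ has a representation in which $p$ is a loop, and by symmetry so has $M_2$.
Identify the two vertices carrying $p$, and delete both copies of $p$.
The bicycles of the resulting graph that meet both $A$ and $B$ are exactly the sets $(C_1-p)\cup(C_2-p)$, where $C_i$ is a circuit of $M_i$ containing $p$.
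So this graph represents $N$, a contradiction.
\end{proof}

Tutte's Wheels-and-Whirls Theorem~\cite{Tutte} states that every non-empty 3-connected matroid other than a wheel or a whirl has an element whose deletion or contraction is 3-connected.
We use it to derive a well-known fact about contractions (see~\cite{Cunningham,Seymour}), in the form that we need.

\begin{lem} \label{twoconn}
Let $N$ be an excluded minor of rank at least four.
Then for some element $e$, every representation of $N/e$ is 2-connected.
\end{lem}

\begin{proof}
By Lemma~\ref{conn} we may choose a minimal 3-connected spanning restriction $N'$ of $N$.
If $N'$ is a wheel or a whirl, let $e$ be a rim element.
Otherwise, by Tutte's theorem, choose $e$ so that $N'/e$ is 3-connected.
In both cases $N'/e$ is vertically 3-connected.
Since $N'/e$ is a spanning restriction of $N/e$, the definition shows that $N/e$ is vertically 3-connected too.

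A representation $G$ of $N/e$ has $r(N/e)\ge3$ vertices.
If $G$ were not 2-connected, its edges could be partitioned into sets $A$ and $B$ with $V(A)$ and $V(B)$ proper subsets of $V(G)$ sharing at most one vertex.
This partition would violate vertical 3-connectivity.
\end{proof}

\section{Contracting a circuit} \label{sectwin}

Throughout this section $N$ is an excluded minor.
For each element $c$ of $N$, fix an arbitrary representation $G_c$ of $N/c$.

\subsection{Assembling a twin}

\begin{lem} \label{glue}
Let $Z$ be a cyclic flat of $N$, let $F$ be a representation of $N/Z$ with at least two links, and let $a$ be a link of $F$.
Then the following cannot both hold.
\begin{enumerate}[label={\upshape(\roman*)}]
\item For every link $c\ne a$ of $F$, in $G_a$ the edge $c$ has no end in $V_{G_a}(Z)$.
\item For every link $c\ne a$ of $F$, in $G_c$ the edge $a$ has no end in $V_{G_c}(Z)$.
\end{enumerate}
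\end{lem}

\begin{proof}
Suppose both hold, and put $U=V_{G_a}(Z)$.
Define $H$ on the disjoint union of $U$ and $V(F)$ by giving each element of $N$ the ends it has in $F$, together with those of its ends in $G_a$ that lie in $U$.

We check that $H$ is a graph.
An element of $Z$ receives at most two ends, and by (i) a link of $F$ receives exactly two.
Since $Z$ is a flat, every other element is a loop of $F$.
Such an element has rank one in $B(F/a)=(N/a)/Z$, so in $G_a$ it has an end outside $U$.
It therefore has at most one end in $U$, and at most two in $H$.

Let $M=B(H)$.
The set $Z$ forms the same subgraph in $H$ as in $G_a$, so it is cyclic in $M$, and $H^Z=F$.
The graphs $H/a$ and $G_a$ have the same incidences at $U$, and contracting $Z$ in either of their matroids gives $B(F/a)$.
Parts (ii) and (iii) of Proposition~\ref{cyclic} now give
\[ M/Z=N/Z \qquad\text{and}\qquad M/a=N/a. \]

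\begin{claim}
$N$ has a circuit $C$ with $a\in\cl_N(C\cup Z)$ and $a\notin\cl_N(C)$.
\end{claim}

\begin{proof}[Proof of Claim]
As $M\ne N$, there is a minimal set $C$ that is independent in just one of them.
Write $\{M_1,M_2\}=\{M,N\}$, where $C$ is a circuit of $M_1$ and is independent in $M_2$.
Since $M_1/a=M_2/a$ and $a$ is a loop of neither matroid, the two rank functions agree on sets containing $a$.
Thus $a\notin C$, and
\[ |C|\le r_{M_2}(C+a)=r_{M_1}(C+a)\le|C|. \]
So $C$ spans $a$ in $M_2$ but not in $M_1$.
Because $M_1/Z=M_2/Z$, the set $C\cup Z$ spans $a$ in $M_1$.
In $H$ the edge $a$ has no end in $U$, so \eqref{drop} shows that $M_1\ne M$.
Hence $M_1=N$.
\end{proof}

Suppose $C$ contains a link $c$ of $F$.
Then $c\ne a$.
By (ii) we may apply \eqref{drop} in $G_c$ to the cyclic sets $C-c$ and $Z$.
This gives $a\in\cl_{N/c}(C-c)$, and so $a\in\cl_N(C)$, a contradiction.

Thus $C-Z$ consists of loops of $F$.
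It is cyclic in $B(F)$ and spans $a$ there, so each end of $a$ in $F$ carries at least two loops.
Choose any link $c\ne a$ of $F$.
Then $a$ is firm in $F\del c$, which represents $(N\del c)/Z$.
By Proposition~\ref{firm}, in a representation of $N\del c$ the edge $a$ has no end in $V(Z)$.
As $c\notin C\cup Z$, applying \eqref{drop} in this representation again gives the contradiction $a\in\cl_N(C)$.
\end{proof}

\subsection{Only small components remain}

Call a graph \emph{small} if it has at most three vertices and they are pairwise adjacent.

\begin{lem} \label{small}
Let $Z_0$ be a circuit of $N$ with at least four elements, and let $P$ be a component of $N/Z_0$ of rank at least three.
Then every representation of $P$ is small.
In particular, $P$ has rank three.
\end{lem}

\begin{proof}
Put $Z=E(N)-E(P)$ and $k=r(P)$, so that $N/Z=P$.
The set $Z$ is a flat because $P$ is loopless, and it is cyclic because $N/Z_0$ has no coloops.
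As $P$ is connected and cosimple, each of its representations is a connected graph on $k$ vertices, and so has at least two links.

\begin{claim} \label{nobridge}
No representation of $P$ has a bridge.
\end{claim}

\begin{proof}[Proof of Claim]
Suppose $a$ is a bridge of some representation.
By Proposition~\ref{bridge}, $P$ has a representation $F$ in which $a$ is a bridge and $F/a=G_a^Z$.
Let $c\ne a$ be a link of $F$.
Then $c$ is a link of $G_a^Z$, so in $G_a$ it has no end in $V(Z)$.
Also $a$ is a bridge of $F/c$, and hence is firm there.
By Proposition~\ref{firm}, in $G_c$ it has no end in $V(Z)$.
This contradicts Lemma~\ref{glue}.
\end{proof}

\begin{claim} \label{cycle}
$P$ has a representation whose links form a cycle.
\end{claim}

\begin{proof}[Proof of Claim]
Choose $d\in Z_0$.
The circuit $Z_0-d$ of $N/d$ has at least three elements, so it contains a link $b$ of $G_d$.
Let $F=G_b^{Z-b}$, which represents $P$, and let $Y$ be its set of links.
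By Claim~\ref{nobridge}, $Y$ forms a connected spanning subgraph of $F$ with no bridge.
Suppose this subgraph is not a cycle.
Then it is a union of bicycles.
It is also a subgraph of $G_b$, so $Y$ is cyclic of rank $k$ both in $N/b$ and in $P$.

Suppose first that $b\in\cl_N(Y)$.
Then $Y+b$ is cyclic of rank $k+1$ in $N$, and so is cyclic of rank at most $k+1$ in $N/d$.
But in $G_d$ the set $Y$ meets $k$ vertices outside $V(Z-d)$, since it has rank $k$ in $B(G_d^{Z-d})=P$, while $b$ has two ends inside $V(Z-d)$.
So $Y+b$ meets at least $k+2$ vertices, contrary to Proposition~\ref{cyclic}(i).

Hence $b\notin\cl_N(Y)$.
It follows that $N|Y=(N/b)|Y$, so $Y$ is cyclic of rank $k$ in $N$.
For each $c\in Y$, the sets $Y-c$ and $Z$ are then cyclic in $N/c$.
They are skew there, as $Y-c$ has rank $k-1$ both in $N/c$ and in $P/c$.
So they are vertex-disjoint in $G_c$ for every $c\in Y$, contradicting Lemma~\ref{glue}.
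\end{proof}

Let $F$ be as in Claim~\ref{cycle}.
Each vertex of $F$ is incident with at least three edges, and so carries a loop.
Thus each link, with a loop at each of its ends, forms a circuit of size three.
If $k\ge4$, then for every link $c$ these circuits show that all the other links of $F$ are firm in $F/c$.
By Proposition~\ref{firm}, this contradicts Lemma~\ref{glue}.
So $k=3$, and $P$ has three circuits of size three with distinct closures.
In any representation of $P$ these circuits occupy three distinct pairs of vertices, and each contains a link.
Hence the representation is small.
\end{proof}

\section{Excluded minors have rank at most nine} \label{secrank}

The vertices of a 2-connected graph can be ordered so that each vertex but the first has an earlier neighbour, and each vertex but the last has a later neighbour~\cite{LEC}.
In such an \emph{$st$-ordering}, every initial segment and every final segment induces a connected subgraph.

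\begin{prop} \label{graph}
Let $G$ be a 2-connected graph with at least nine vertices, each incident with at least three edges.
Then $G$ has a bicycle $C$ on at least three vertices such that some component of $G-V(C)$ is not small.
\end{prop}

\begin{proof}
Fix an $st$-ordering.
Let $S$ be the shortest initial segment, and $S'$ the shortest final segment, inducing a subgraph that is not small.
Each of them either has three vertices, or has four vertices and contains a triangle.
Let $U=V(G)-(S\cup S')$.
It suffices to find a bicycle on at least three vertices that avoids $S$ or avoids $S'$.
Suppose there is none.

Call $x\in U$ \emph{low} if at least two edges at $x$ have no end later than $x$, and \emph{high} if at least two have no end earlier than $x$.
Each vertex of $U$ is low or high, and one that carries a loop is both.
A low vertex $x$ lies on a cycle with no vertex later than $x$.
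Since $G-S'$ is connected, it follows that
\begin{equation} \label{low}
\begin{gathered}
\text{if $x$ is low and $O$ is a cycle of $G-S'$ avoiding $x$,}\\
\text{then some bicycle of $G-S'$ contains $O$ and $x$.}
\end{gathered}
\end{equation}
By our assumption such a bicycle has just two vertices, so $O$ must be a loop.
In particular, if $|S|=4$ then no vertex is low.
The symmetric statements hold for high vertices.

Suppose no vertex of $U$ carries a loop.
Then at most one vertex is low, for otherwise we could apply \eqref{low} to the later of two low vertices and the cycle through the earlier one.
So there are at most $4-|S|$ low vertices, and likewise at most $4-|S'|$ high vertices.
Thus $|V(G)|\le8$, a contradiction.

So there is a loop $\ell$ at some $q\in U$.
As $q$ is both low and high, $|S|=|S'|=3$, and $U$ contains two further vertices $x$ and $y$.
By \eqref{low} or its symmetric form, $\ell$ lies in a bicycle with vertex set $\{q,x\}$ and in a bicycle with vertex set $\{q,y\}$.
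Deleting $\ell$ from their union leaves a bicycle on $\{x,q,y\}$.
This avoids $S$, a contradiction.
\end{proof}

\begin{thm} \label{rank}
Every excluded minor has rank at most nine.
\end{thm}

\begin{proof}
Suppose $N$ is an excluded minor of rank at least ten.
By Lemmas~\ref{conn} and~\ref{twoconn}, some contraction $N/e$ is represented by a graph $G$ satisfying the hypotheses of Proposition~\ref{graph}.
Let $C$ be the edge set of the bicycle it provides.
Then $|C|\ge4$, and one of $C$ and $C+e$ is a circuit $Z_0$ of $N$.

The graphs $G^C$ and $G-V(C)$ have the same vertices and links, so some component of $G^C$ is not small.
It represents a component $Q$ of $N/(C+e)$ of rank at least three.
By Lemma~\ref{small}, $Q$ is not a component of $N/Z_0$.
So $e\notin Z_0$, and $Q$ is a component of $P/e$, where $P$ is the component of $N/Z_0$ containing $e$.
But then $r(P)\ge4$, again contrary to Lemma~\ref{small}.
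\end{proof}

\section{Excluded minors have at most 109 elements} \label{secsize}

\begin{lem} \label{line}
An excluded minor $N$ has no restriction isomorphic to $U_{1,3}$ or $U_{2,4}$.
\end{lem}

\begin{proof}
If $x$, $y$, and $z$ are parallel, then $x$ and $y$ are loops at one vertex in a representation of $N\del z$.
Adding $z$ as a third loop there gives a representation of $N$, a contradiction.

Suppose $N|L\cong U_{2,4}$, and choose $y\in L$.
In a representation of $N\del y$, the circuit $L-y$ has two vertices and contains a link $x$.
By Proposition~\ref{cyclic}(i), every circuit of $N$ that contains $x$ but not $y$ spans $L$.
So does every circuit that contains both.
Hence, for all $X\subseteq E(N)-x$,
\begin{equation} \label{free}
x\in\cl(X) \quad\Longleftrightarrow\quad L-x\subseteq\cl(X).
\end{equation}
Now take a representation of $N\del x$, and form $G$ by adding $x$ as a link between the two vertices of the circuit $L-x$.
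In $B(G)$ the set $L-x$ spans $x$, and every circuit containing $x$ spans $L$.
So \eqref{free} holds in $B(G)$ as well as in $N$.
Since $B(G)\del x=N\del x$, we get $B(G)=N$, a contradiction.
\end{proof}

\begin{thm} \label{size}
An excluded minor of rank $r$ has at most six elements if $r\le2$, and at most $3\binom r2+1$ elements if $r\ge3$.
\end{thm}

\begin{proof}
Let $N$ be an excluded minor of rank $r$.
It is loopless by Lemma~\ref{conn}, so the case $r\le2$ is immediate from Lemma~\ref{line}.
Assume $r\ge3$, and let $G$ represent $N\del e$ for some element $e$.
Then $G$ has $r$ vertices.
Say that it has $m$ links and that $t$ of its vertices carry loops.

For any two vertices, the number of links joining them plus the number of the two that carry a loop is at most three, since $N$ has no $U_{2,4}$-restriction.
Summing over all pairs gives $m+t(r-1)\le3\binom r2$.
Since $N$ has no $U_{1,3}$-restriction, $G$ has at most $2t\le t(r-1)$ loops.
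Thus $G$ has at most $3\binom r2$ edges.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
By Theorems~\ref{rank} and~\ref{size}, every excluded minor has at most $3\binom92+1=109$ elements.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BKM}
J.~E. Bonin, J.~P.~S. Kung, and A.~de Mier,
Characterizations of transversal and fundamental transversal matroids,
\emph{Electron. J. Combin.} \textbf{18}(1) (2011), P106.

\bibitem{BFS}
N.~Bowler, D.~Funk, and D.~Slilaty,
Describing quasi-graphic matroids,
\emph{European J. Combin.} \textbf{85} (2020), 103062.

\bibitem{Brylawski}
T.~H. Brylawski,
An affine representation for transversal geometries,
\emph{Stud. Appl. Math.} \textbf{54} (1975), 143--160.

\bibitem{CGW}
C.~R. Coullard, J.~G. del Greco, and D.~K. Wagner,
Representations of bicircular matroids,
\emph{Discrete Appl. Math.} \textbf{32} (1991), 223--240.

\bibitem{Cunningham}
W.~H. Cunningham,
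On matroid connectivity,
\emph{J. Combin. Theory Ser. B} \textbf{30} (1981), 94--99.

\bibitem{DFGR}
M.~DeVos, D.~Funk, L.~Goddyn, and G.~Royle,
There are only a finite number of excluded minors for the class of bicircular matroids,
\emph{Adv. Comb.} (2023), Paper No.~7; arXiv:2102.02929.

\bibitem{FO}
A.~Fink and J.~A. Olarte,
Presentations of transversal valuated matroids,
\emph{J. Lond. Math. Soc.} (2) \textbf{105} (2022), 24--62.

\bibitem{FMN}
D.~Funk, D.~Mayhew, and M.~Newman,
Defining bicircular matroids in monadic logic,
\emph{Q. J. Math.} \textbf{73} (2022), 65--92.

\bibitem{GGW}
J.~Geelen, B.~Gerards, and G.~Whittle,
Quasi-graphic matroids,
\emph{J. Graph Theory} \textbf{87} (2018), 253--264.

\bibitem{LEC}
A.~Lempel, S.~Even, and I.~Cederbaum,
An algorithm for planarity testing of graphs,
in \emph{Theory of Graphs (Rome, 1966)}, Gordon and Breach, New York, 1967, 215--232.

\bibitem{Matthews}
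L.~R. Matthews,
Bicircular matroids,
\emph{Quart. J. Math. Oxford} (2) \textbf{28} (1977), 213--227.

\bibitem{Oxley}
J.~Oxley,
\emph{Matroid Theory}, second edition, Oxford University Press, 2011.

\bibitem{Seymour}
P.~D. Seymour,
Decomposition of regular matroids,
\emph{J. Combin. Theory Ser. B} \textbf{28} (1980), 305--359.

\bibitem{SP}
J.~M.~S. Sim\~oes-Pereira,
On subgraphs as matroid cells,
\emph{Math. Z.} \textbf{127} (1972), 315--322.

\bibitem{Tutte}
W.~T. Tutte,
Connectivity in matroids,
\emph{Canad. J. Math.} \textbf{18} (1966), 1301--1324.

\bibitem{Wagner}
D.~K. Wagner,
Connectivity in bicircular matroids,
\emph{J. Combin. Theory Ser. B} \textbf{39} (1985), 308--324.

\end{thebibliography}

\end{document}
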